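\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Identification and Inference for Rank Correlations with Endogenously Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines what can be learned about Kendall's tau and Spearman's rho, and at what computational cost, when both variables have missing values and nothing is assumed about why they are missing. The sharp bounds on Kendall's tau are characterized by two monotone curves. Their sample versions, which are the extreme values of the statistic over all imputations, are computed exactly by a minimum cut in a network of quadratic size. The same problem for Spearman's rho is NP-hard. For both coefficients, we give finite-sample confidence intervals and show that the sample bounds converge uniformly at the root-$n$ rate. For Spearman's rho, however, no polynomial-time rank-based estimator of the sharp bounds converges uniformly at any polynomial rate unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
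\end{abstract}

\section{Introduction}\label{sec:intro}

Kendall's tau and Spearman's rho are the standard measures of monotone association. Economists use them to describe the dependence between the incomes of parents and children, and medical researchers use them to relate markers to outcomes. They also underlie the most common distribution-free tests of independence.

In applications, each of the two variables is often missing for part of the sample. Dropping or imputing the incomplete records requires assumptions on the missingness mechanism that the data cannot verify. Nonresponse to an income question, for instance, is likely to depend on income. The alternative advocated by \citet{Manski_1989} and \citet{Horowitz_Manski_2000} is to report every parameter value that is compatible with what was observed. This is easy for a mean, because each missing value can be chosen separately. It is harder for a rank correlation, because one imputed value enters comparisons with all other units, including those whose values are imputed as well.

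In this paper, we settle the exact computation of these bounds for both coefficients. We allow either variable, or both, to be missing for any unit. The two coefficients turn out to behave very differently.

For Kendall's tau, we reduce the sharp bound to the choice of two monotone curves, one for each variable that can be missing. Comparisons between units that lack the same variable can be ignored without loss of sharpness. Each remaining comparison asks whether two binary labels agree, and so the sample bound is the value of a minimum cut. To our knowledge, this is the first polynomial-time algorithm for the exact range of Kendall's tau when both variables have missing values.

For Spearman's rho, we prove that the problem is NP-hard. Ranks are counts, so a complete observation links the imputations made near its first coordinate to those made near its second. We use these links to encode an arbitrary graph.

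We then turn to inference. The sample bounds yield confidence intervals that cover the identified sets at every sample size and approach them at the root-$n$ rate. For Kendall's tau the procedure runs in polynomial time. Our hardness proof applies to populations as well as samples, and it shows that an efficiently computable estimator of the bounds on Spearman's rho must converge far more slowly.

The closest work is \citet{Zeng_et_al_2025}. In the same missing data setting, they give polynomial-time algorithms for the exact bounds on Spearman's footrule, the sum of absolute rank differences, and apply them to testing independence. The inequalities of \citet{Diaconis_Graham_1977} convert footrule bounds into bounds on Kendall's tau, but the resulting bounds are not sharp in general. \citet{Alvo_Cabilio_1995} average rank statistics over imputations rather than bounding them. \citet{Horowitz_et_al_2003} treat bounds with incomplete data as general nonlinear programs.

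On the computational side, \citet{Ferson_et_al_2002} show that maximizing the variance of interval data is NP-hard. \citet{Brandenburg_et_al_2013} show that minimizing the Kendall distance between a total order and the linear extensions of an arbitrary partial order is NP-hard. The partial orders generated by missing data are very special, since each consists of one chain and isolated points. Our results show that this structure makes Kendall's tau tractable and leaves Spearman's rho hard.

Section \ref{sec:id} introduces the model and states the identification and computational results. Section \ref{sec:inference} treats inference. Section \ref{sec:examples} works through two examples, and Section \ref{sec:conclusion} concludes. The proofs are collected in Appendices \ref{app:tau}--\ref{app:inference}.

\section{Model and Identification}\label{sec:id}

Section \ref{sec:model} defines the identified sets and their sample versions. Sections \ref{sec:tau} and \ref{sec:cut} characterize and compute the bounds on Kendall's tau. Section \ref{sec:rho} deals with Spearman's rho.

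\subsection{Model}\label{sec:model}

Let $(X,Y)$ have distribution $F$, and let $(X_i,Y_i)$, $i=1,2,3$, be independent copies. The parameters of interest are
\[
\tau(F)\equiv E[\sgn(X_1-X_2)\sgn(Y_1-Y_2)],\qquad
\rho(F)\equiv 3E[\sgn(X_1-X_2)\sgn(Y_1-Y_3)].
\]
We write $\theta$ for either of them. Each unit has one of four observed types. It is of type $C$ if both variables are observed, of type $A$ if only $X$ is observed, of type $B$ if only $Y$ is observed, and of type $M$ if neither is observed.

\begin{assumption}\label{asm:continuous}
$X$ and $Y$ have continuous marginal distributions.
\end{assumption}

\begin{assumption}\label{asm:iid}
The $n$ sampled units, each consisting of a pair $(X,Y)$ and a type, are independent and identically distributed.
\end{assumption}

The type may depend on $(X,Y)$ in any way. The distribution $P$ of the observed data consists of a measure $P_C$ on $\Real^2$, measures $P_A$ and $P_B$ on $\Real$, and a number $p_M$. The total mass of each is the probability of the corresponding type. A \emph{completion} of $P$ is a distribution
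\[
F=P_C+F_A+F_B+F_M
\]
with continuous marginals, where $F_A$, $F_B$, and $F_M$ are measures on $\Real^2$ such that $F_A$ has first marginal $P_A$, $F_B$ has second marginal $P_B$, and $F_M$ has mass $p_M$. The sharp identified set of $\theta$ is the set of values $\theta(F)$ over all completions. It is an interval, because the completions form a convex set and $\theta$ is continuous along line segments. We denote its endpoints by $\theta^-$ and $\theta^+$.

In a sample of size $n\geq2$, let $\MC$, $\MA$, $\MB$, and $\MM$ be the sets of units of each type. A completion of the sample fills in the missing values so that neither variable has ties. Let $r_i$ and $s_i$ be the ranks of $x_i$ and $y_i$ in the completed sample. Let $K$ be the number of discordant pairs, that is, pairs with $(x_i-x_j)(y_i-y_j)<0$, and let $D\equiv\sum_i(r_i-s_i)^2$. The usual sample coefficients are
\[
\tau_n\equiv1-\frac{4K}{n(n-1)},\qquad \rho_n\equiv1-\frac{6D}{n^3-n}.
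\]
The \emph{sample bounds} $\hat\theta^-$ and $\hat\theta^+$ are the minimum and maximum of $\theta_n$ over all completions. Replacing $Y$ by $-Y$ changes the sign of each coefficient, so it suffices to study upper bounds.

\subsection{Identification of Kendall's Tau}\label{sec:tau}

Let
\[
\varphi(x,y)\equiv P_C\{(x',y'):(x-x')(y-y')<0\}
\]
be the mass of complete observations that are discordant with $(x,y)$. For nondecreasing functions $g,h:\Real\to\Real$, define
\begin{align*}
J(g,h)\equiv{}&\int\varphi(x,g(x))\,dP_A(x)+\int\varphi(h(y),y)\,dP_B(y)\\
&+\iint I[(x-h(y))(g(x)-y)<0]\,dP_A(x)\,dP_B(y),
\end{align*}
where $I[\cdot]$ is the indicator function. Here $g$ imputes $Y$ for units of type $A$, and $h$ imputes $X$ for units of type $B$.

\begin{theorem}\label{thm:population}
Under Assumption \ref{asm:continuous},
\begin{equation}\label{eq:tauplus}
\tau^+=1-2\int\varphi\,dP_C-4\inf_{g,h}J(g,h),
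\end{equation}
where the infimum is over nondecreasing $g$ and $h$.
\end{theorem}

The proof is in Appendix \ref{app:tau}. The last term of $J$ penalizes the region between the two curves, and it prevents us from choosing $g$ and $h$ separately. One cannot remove this term by imposing a common curve, as the first example in Section \ref{sec:examples} shows.

\begin{remark}\label{rem:pairwise}
The first two terms of (\ref{eq:tauplus}) form the \emph{pairwise bound}, which counts every pair containing an incomplete unit as concordant. It lets a missing value take a different value in each comparison. \citet{Sakaguchi_2021} points out this source of non-sharpness for rank inequalities with censored outcomes. For Kendall's tau with missing data, the resulting loss is exactly $4\inf J$.
\end{remark}

\subsection{Computation of the Bounds on Kendall's Tau}\label{sec:cut}

We describe an imputation by binary labels. For $a\in\MA$ and $w\in\MC\cup\MB$, the label $u_{a,w}$ stands for $I[y_a>y_w]$. For $b\in\MB$ and $z\in\MC\cup\MA$, the label $v_{b,z}$ stands for $I[x_z>x_b]$. Form a network with one node for each label, a source $\mathsf{s}$, a sink $\mathsf{t}$, and the following arcs.\footnote{Representing an ordered variable by a chain of nodes in a cut problem is a standard device; see, for example, \citet{Ishikawa_2003}.}
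\begin{enumerate}
\item[(i)] For $a\in\MA$ and consecutive observed values $y_w<y_{w'}$, there is an arc $u_{a,w'}\to u_{a,w}$. For $b\in\MB$ and consecutive observed values $x_z<x_{z'}$, there is an arc $v_{b,z}\to v_{b,z'}$.
\item[(ii)] For $a\in\MA$ and $c\in\MC$, there is an arc $\mathsf{s}\to u_{a,c}$ if $x_a>x_c$, and an arc $u_{a,c}\to\mathsf{t}$ otherwise.
\item[(iii)] For $b\in\MB$ and $c\in\MC$, there is an arc $\mathsf{s}\to v_{b,c}$ if $y_c>y_b$, and an arc $v_{b,c}\to\mathsf{t}$ otherwise.
\item[(iv)] For $a\in\MA$ and $b\in\MB$, there are arcs in both directions between $u_{a,b}$ and $v_{b,a}$.
\end{enumerate}
The arcs in (i) have capacity $n^2$, and all others have capacity one. Let $\kappa$ be the minimum capacity of an $\mathsf{s}$--$\mathsf{t}$ cut, and let $K_C$ be the number of discordant pairs within $\MC$.

\begin{theorem}\label{thm:cut}
Suppose that the observed values of each variable are distinct. Then the minimum of $K$ over all completions is $K_C+\kappa$, so that
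\[
\hat\tau^+=1-\frac{4(K_C+\kappa)}{n(n-1)}.
\]
Every integer between the minimum and the maximum of $K$ is attained by some completion.
\end{theorem}

The proof is in Appendix \ref{app:tau}. The network has $O(n^2)$ nodes and arcs, and $\kappa<n^2$. Augmenting paths therefore give the entire set of attainable values of $\tau_n$ in time $O(n^4)$. The randomized algorithm of \citet{Chen_et_al_2022}, which computes a maximum flow with polynomially bounded integer capacities in almost linear time, reduces this to $n^{2+o(1)}$.

\subsection{Hardness of the Bounds on Spearman's Rho}\label{sec:rho}

By the rearrangement inequality, the bounds on Spearman's rho are also attained by imputing along monotone curves. The best curves, however, are hard to find.

\begin{theorem}\label{thm:hard}
Given a sample with missing values and an integer $d$, it is NP-complete to decide whether some completion has $D\leq d$. This holds even if the observed values of each variable are distinct and no unit lacks both variables. In particular, computing $\hat\rho^+$ or $\hat\rho^-$ is NP-hard.
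\end{theorem}

The proof, given in Appendix \ref{app:rho}, is a reduction from the maximum cut problem. Each vertex is represented by a group of type $A$ units and a group of type $B$ units, which have two nearly optimal arrangements. Each edge is represented by two complete observations, whose rank differences are smaller when the two endpoints use opposite arrangements.

\begin{remark}
The hardness requires missing values in both variables. If $X$ is always observed, the ranks $r_i$ are known, and we minimize $\sum_i(n+1-r_i)s_i$ subject to one chain of precedence constraints. This is a single-machine scheduling problem that can be solved in polynomial time \citep{Horn_1972}.
\end{remark}

\section{Inference}\label{sec:inference}

This section builds confidence intervals from the sample bounds. It then asks how accurately the population bounds can be estimated, with and without a restriction on running time.

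\subsection{Confidence Intervals}

For $n\geq3$ and $\alpha\in(0,1)$, define
\[
c_\tau\equiv\sqrt{\frac{2\log(2/\alpha)}{\lfloor n/2\rfloor}},\qquad
c_\rho\equiv\sqrt{\frac{2\log(2/\alpha)}{\lfloor n/3\rfloor}}+\frac{6}{n+1},
\]
and let $CI_\theta\equiv[\hat\theta^--c_\theta,\ \hat\theta^++c_\theta]$.

\begin{theorem}\label{thm:inference}
Suppose that Assumptions \ref{asm:continuous} and \ref{asm:iid} hold, and let $\theta\in\{\tau,\rho\}$.\\
(a) $CI_\theta$ contains $[\theta^-,\theta^+]$ with probability at least $1-\alpha$.\\
(b) There is an absolute constant $c_0$ such that $E|\hat\theta^+-\theta^+|\leq c_0n^{-1/2}$ and $E|\hat\theta^--\theta^-|\leq c_0n^{-1/2}$.
\end{theorem}

The proof is in Appendix \ref{app:inference}. Both statements hold uniformly over the distribution of $(X,Y)$ and the missingness mechanism.

\begin{remark}
Theorem \ref{thm:cut} also gives a test of independence. We reject when $[\hat\tau^-,\hat\tau^+]$ is disjoint from the acceptance interval of the usual level $\alpha$ Kendall test. The statistic of the unobserved full sample lies between the sample bounds, so this test has level $\alpha$. It rejects exactly when the usual test would reject for every imputation.
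\end{remark}

\subsection{Accuracy of Polynomial-Time Estimators}

Theorems \ref{thm:cut} and \ref{thm:inference} give a polynomial-time, root-$n$ consistent estimator of $\tau^+$. For Spearman's rho, Theorem \ref{thm:hard} alone leaves open whether some estimator other than $\hat\rho^+$ has these properties. The next theorem rules this out. We call an estimator \emph{rank-based} if its input consists of the types and the orderings of the observed values of each variable.

\begin{theorem}\label{thm:gap}
Suppose that there are constants $c,\gamma>0$ and a possibly randomized, polynomial-time, rank-based estimator $\tilde\rho_n$ such that
\[
\Pr\left(|\tilde\rho_n-\rho^+|\leq cn^{-\gamma}\right)\geq\frac23
\]
for all $n$ and all distributions satisfying Assumptions \ref{asm:continuous} and \ref{asm:iid}. Then $\mathrm{NP}\subseteq\mathrm{BPP}$. The same holds for $\rho^-$.
\end{theorem}

The proof is in Appendix \ref{app:inference}. Slow uniform consistency remains possible. Exhaustive search on the first $k$ units, where $k$ is the largest integer with $(k!)^2\leq n$, takes polynomial time. By Theorem \ref{thm:inference}(b), its expected error is $O((\log\log n/\log n)^{1/2})$.

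\section{Numerical Examples}\label{sec:examples}

The first example has eight units. The complete observations are
\[
(1,7),\ (2,8),\ (3,3),\ (4,4),\ (7,1),\ (8,2),
\]
so $K_C=12$. One unit $a$ has $x_a=5$ with $y_a$ missing, and one unit $b$ has $y_b=5$ with $x_b$ missing. Table \ref{tab:example} gives the number of complete observations discordant with $a$. By symmetry, the same table applies to $b$ as a function of $x_b$.

\begin{table}[h]
\caption{Discordances between Unit $a$ and the Complete Observations}\label{tab:example}
\begin{center}
\begin{tabular}{cccccccc}
\hline
$y_a$ & $(-\infty,1)$ & $(1,2)$ & $(2,3)$ & $(3,4)$ & $(4,7)$ & $(7,8)$ & $(8,\infty)$\\
\hline
Discordances & 4 & 5 & 6 & 5 & 4 & 3 & 2\\
\hline
\end{tabular}
\end{center}
\end{table}

Taking $y_a=x_b=9$ adds five discordant pairs, one of which is $\{a,b\}$. Making $a$ and $b$ concordant requires $y_a<5$ or $x_b<5$, and adds at least six. Hence the optimal imputations do not lie on a common increasing curve. The minimum of $K$ is $17$, and $\hat\tau^+=-3/14$. The pairwise bound is $1/7$. Thus the sharp bound determines the sign of the sample coefficient, while the pairwise bound does not.

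The second example is a population. Let $P_A$ and $P_B$ be uniform on $[0,1]$ with mass $q$ each, and let $P_C$ be uniform on $[0,1]^2$ with mass $p=1-2q$. Then $\varphi(x,y)=p\{x(1-y)+y(1-x)\}$ on the unit square, and $\int\varphi\,dP_C=p^2/2$. Minimizing $\varphi$ pointwise gives $J\geq pq/2$, while $g=h=I[\,\cdot>1/2]$ gives $J=pq/2+q^2/2$. By Theorem \ref{thm:population},
\[
2q-2q^2\leq\tau^+\leq2q.
\]
The pairwise bound is $4q-4q^2$. When each variable is missing for five percent of the units, the sharp upper bound lies between $0.095$ and $0.10$, and the pairwise bound is $0.19$.

\section{Concluding Remarks}\label{sec:conclusion}

We have characterized the sharp bounds on Kendall's tau under arbitrary missingness and shown how to compute their sample versions exactly by a minimum cut. We have also shown that the corresponding problem for Spearman's rho is NP-hard, and that this limits the accuracy of every efficient rank-based estimator. A researcher who wants sharp bounds without assumptions on the missingness mechanism therefore has a concrete reason to prefer Kendall's tau. Our analysis excludes ties, and the confidence intervals are conservative. Treating discrete variables and finding asymptotically exact critical values are left for future work.

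\appendix
\part*{Appendix}

Appendix \ref{app:tau} proves the results on Kendall's tau. Appendix \ref{app:rho} gives the reduction for Spearman's rho. Appendix \ref{app:inference} proves the results on inference.

\section{Proofs of Theorems \ref{thm:population} and \ref{thm:cut}}\label{app:tau}

For a finite measure $G$ on $\Real^2$, let $G^*$ be the comonotone measure with the same marginals, obtained by matching their quantiles. The following lemma is the Fr\'echet--Hoeffding upper bound.

\begin{lemma}\label{lem:sort}
Let $(x,y)$ be a point whose coordinates are not atoms of the respective marginals of $G$. The set of points discordant with $(x,y)$ has no more mass under $G^*$ than under $G$.
\end{lemma}

\begin{proof}
Let $G_1$ and $G_2$ be the marginal masses below $x$ and below $y$. The discordant mass under $G$ is $G_1+G_2-2G((-\infty,x)\times(-\infty,y))$. The quadrant has mass at most $\min\{G_1,G_2\}$, with equality under $G^*$.
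\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:population}]
For finite measures $G$ and $G'$, let $\langle G,G'\rangle$ be the mass of discordant pairs under $G\otimes G'$. This form is symmetric and bilinear. Every completion satisfies $\tau(F)=1-2\langle F,F\rangle$, and $\langle P_C,P_C\rangle=\int\varphi\,dP_C$.

The measures $P_A$ and $P_B$ and the marginals of $P_C$ have no atoms. By Fubini's theorem, ties have measure zero in each of the three terms of $J$. Dominated convergence then shows that $J$ is continuous under almost everywhere convergence of $g$ and $h$.

Let $F$ be a completion. Dropping nonnegative terms and applying Lemma \ref{lem:sort}, first to $F_A$ and then to $F_B$, we obtain
\[
\langle F,F\rangle\geq\langle P_C,P_C\rangle+2\left(\langle F_A^*,P_C\rangle+\langle F_B^*,P_C\rangle+\langle F_A^*,F_B^*\rangle\right).
\]
Since $P_A$ has no atoms, $F_A^*$ is the image of $P_A$ under $x\mapsto(x,g(x))$ for a nondecreasing $g$ that is finite almost everywhere. Similarly, $F_B^*$ is the image of $P_B$ under $y\mapsto(h(y),y)$. The expression in parentheses equals $J(g,h)$. Truncating $g$ and $h$ and passing to the limit shows that it is at least $\inf J$. Hence $\tau^+$ is at most the right side of (\ref{eq:tauplus}).

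Conversely, fix nondecreasing $g$ and $h$, and let $\epsilon>0$. Put $g_\epsilon(x)=g(x)+\epsilon x$ and $h_\epsilon(y)=h(y)+\epsilon y$. Define $F_A$ and $F_B$ by imputing with these functions. Let $F_M$ be uniform, with mass $p_M$, on the segment from $(T,T)$ to $(T+1,T+1)$. The three curves are strictly increasing, so $F$ is a completion and no curve contains a discordant pair. As $T\to\infty$, the terms involving $F_M$ vanish and
\[
\langle F,F\rangle\to\langle P_C,P_C\rangle+2J(g_\epsilon,h_\epsilon).
\]
Letting $\epsilon\to0$ gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Identify a cut with the labeling that gives the value one to the source side and zero to the sink side. Call the cut \emph{admissible} if it cuts no arc in (i). This means that $u_{a,w}$ is nonincreasing in $y_w$ for every $a$, and that $v_{b,z}$ is nondecreasing in $x_z$ for every $b$. Hence the admissible cuts are exactly the labelings $u_{a,w}=I[y_a>y_w]$ and $v_{b,z}=I[x_z>x_b]$ generated by imputations without ties.

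For such a labeling, an arc in (ii) or (iii) is cut exactly when its pair of units is discordant. The two arcs in (iv) contribute $|u_{a,b}-v_{b,a}|$, which is one exactly when $a$ and $b$ are discordant. Thus the capacity of an admissible cut is the number of discordant pairs in $\MA\times\MC$, $\MB\times\MC$, and $\MA\times\MB$. This is less than $n^2$, so every minimum cut is admissible. It also follows that $K\geq K_C+\kappa$ for every completion.

Now take an imputation that generates a minimum cut. Permute the imputed values $y_a$ among the units of $\MA$ so that they increase with $x_a$. By Lemma \ref{lem:sort}, applied to the counting measure of these units, no unit outside $\MA$ gains discordances with $\MA$. Next permute the values $x_b$ so that they increase with $y_b$; the same argument applies. Finally, place the units of $\MM$ in increasing order above all other units in both coordinates. There are now no discordant pairs within $\MA$, within $\MB$, or involving $\MM$. Hence $K\leq K_C+\kappa$.

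For the last statement, pass from one completion to another by moving one imputed value at a time. After a small perturbation that avoids ties, this changes the rankings by a sequence of adjacent transpositions. Each transposition changes $K$ by exactly one.
\end{proof}

\section{Proof of Theorem \ref{thm:hard}}\label{app:rho}

We use the fact that finding a maximum cut in a simple unweighted graph is NP-hard \citep{Garey_et_al_1976}. Fix such a graph with vertices $1,\ldots,N$, where $N\geq2$, and edge set $\mathcal{E}$. Let $u^*$ be the minimum number of uncut edges over all bipartitions. Set
\[
m=400N^3,\qquad\lambda=4mN,\qquad L=10mN=4000N^4,\qquad n=13N^2L.
\]

\paragraph{The sample.}
We call the integers $1,\ldots,n$ \emph{slots}. Let $\ell_i=\deg(i)+2$. \emph{Window} $i$ consists of the $4m+\ell_i$ consecutive slots that start at $3N^2L+2iL+1$. It is divided, from left to right, into five runs
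\[
A_i^1,\quad B_i^1,\quad H_i,\quad A_i^2,\quad B_i^2 .
\]
The \emph{core} $H_i$ has $\ell_i$ slots, and each other run has $m$ slots. A window has fewer than $L$ slots, and all window slots are below $5N^2L$. Let $p_i$ and $p_i'$ be the first and last slots of $H_i$. We call its other $\deg(i)$ slots \emph{inner}.

We define an involution $\pi$ of the slots, and write $\delta(p)=p-\pi(p)$. For each edge $\{i,j\}$, $\pi$ exchanges an inner slot of $H_i$ with an inner slot of $H_j$, and every inner slot is used once. Then
\[
\sum_{p\in H_i\text{ inner}}|\delta(p)|\leq2N^2L .
\]
Next, $\pi$ exchanges $p_i'$ with a slot in $\{1,\ldots,2N\}$, so that $3N^2L\leq\delta(p_i')\leq5N^2L$. It exchanges $p_i$ with the slot determined by
\begin{equation}\label{eq:balance}
\sum_{p\in H_i}\delta(p)=-\lambda .
\end{equation}
These bounds give
\begin{equation}\label{eq:ends}
\delta(p_i)\leq-N^2L,\qquad \delta(p_i')-\sum_{p\in H_i\text{ inner}}|\delta(p)|\geq N^2L,
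\end{equation}
and $4N^2L+2L<\pi(p_i)\leq12N^2L+\lambda\leq n$. We call $\pi(p_i)$ and $\pi(p_i')$ \emph{anchors}. We choose $\pi(p_i')$ successively for $i=1,\ldots,N$ so that all anchors are distinct. This is possible because earlier choices exclude at most $2(N-1)$ values. All other slots are fixed by $\pi$.

At most $4N^2$ slots are moved by $\pi$. At least $L$ slots separate each window from every other window and from every anchor.

The sample has one unit for each slot $p$, with coordinates $(p,\pi(p))$. We delete the second coordinate of the units in the runs $A_i^1$ and $A_i^2$, and the first coordinate of the units in $B_i^1$ and $B_i^2$. Define
\[
D_0\equiv\sum_p\delta(p)^2,\qquad D^*\equiv D_0+N(2m^2-2\lambda m),
\]
and, for $U,V\in[-m,m]^N$,
\[
Q(U,V)\equiv\sum_{\{i,j\}\in\mathcal{E}}\left\{(U_i-V_j)^2+(U_j-V_i)^2\right\}+\sum_{i=1}^N\left\{2U_i^2+2V_i^2-2\lambda(U_i+V_i)\right\}.
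\]
Call $(U,V)$ \emph{binary} if each $(U_i,V_i)$ is $(m,0)$ or $(0,m)$. A binary point defines a bipartition of the vertices, and
\begin{equation}\label{eq:binary}
D_0+Q(U,V)=D^*+2m^2\times(\text{number of uncut edges}).
\end{equation}

\begin{lemma}\label{lem:upper}
Some completion of the sample has $D\leq D^*+2m^2u^*+m^2/100$.
\end{lemma}

\begin{proof}
Take a binary point that leaves $u^*$ edges uncut. Order the contents of window $i$ as follows, where $H_i$ stands for the units whose relevant coordinate is a slot of $H_i$:
\[
\begin{array}{ccc}
(U_i,V_i)&\text{order in }X&\text{order in }Y\\ \hline
(m,0)&A_i^1,B_i^1,B_i^2,H_i,A_i^2&A_i^1,B_i^1,H_i,B_i^2,A_i^2\\
(0,m)&A_i^1,B_i^1,H_i,A_i^2,B_i^2&A_i^1,B_i^1,A_i^2,H_i,B_i^2
\end{array}
\]
Keep the order within each run, and keep all ranks outside the windows equal to their slots. These orders respect the observed data. They shift the $X$-ranks in $H_i$ by $U_i$ and the $Y$-ranks in $H_i$ by $V_i$. By (\ref{eq:balance}) and the identity $\delta(\pi(p))=-\delta(p)$, the complete units contribute $D_0+Q(U,V)$ to $D$.

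Among the incomplete units of window $i$, exactly $m$ have a nonzero rank difference, and its absolute value is $\ell_i\leq2N$. The incomplete units therefore contribute at most $4mN^3=m^2/100$. Now apply (\ref{eq:binary}).
\end{proof}

\paragraph{The population.}
We prove the matching lower bound for a population, as this is needed for Theorem \ref{thm:gap}. Replace unit $p$ by the points $(p,\xi)$, $\xi\in(0,1)$. Each has the type of unit $p$ and the coordinates $(p+\xi/2,\ \pi(p)+\xi/2)$, where these are observed. Let $\nu$ be the product of counting measure and Lebesgue measure on these points. Let $P^\circ$ be the distribution of the observed data under $\nu/n$.

Given a completion $F$ of $P^\circ$, enlarge the space by an independent uniform variable so that $X$ and $Y$ are functions on it. Let $R$ be the $\nu$-mass of points with a smaller value of $X$, and define $S$ in the same way for $Y$. Under $\nu$, both are distributed as Lebesgue measure on $(0,n)$, and
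\begin{equation}\label{eq:DF}
D(F)\equiv\int(R-S)^2\,d\nu=\frac{n^3}{6}\,(1-\rho(F)).
\end{equation}
A completion of the sample induces a completion of $P^\circ$: replace each imputed value by a short increasing segment in the appropriate gap between observed values. Then $R=r_p-1+\xi$ and $S=s_p-1+\xi$, so $D(F)=D$.

\begin{lemma}\label{lem:lower}
Every completion $F$ of $P^\circ$ satisfies $D(F)\geq D^*+2m^2u^*$.
\end{lemma}

\begin{proof}
Put $R^0=p-1+\xi$ and $S^0=\pi(p)-1+\xi$. For a point whose $X$ is observed, let $e=R-R^0$. This is the mass of type $B$ points with smaller $X$, minus the number of type $B$ slots below $p$. Hence $|e|\leq2mN=L/5$. For a point whose $Y$ is observed, let $f=S-S^0$; similarly $|f|\leq L/5$.

Let $\Omega$ be the set of points whose slot is moved by $\pi$. These points are complete. Let $\Pi$ be the integral of $(R-S)^2$ over the incomplete points. Then
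\begin{equation}\label{eq:start}
D(F)\geq\int_\Omega(\delta+e-f)^2\,d\nu+\Pi .
\end{equation}

\emph{Step 1: Removing the interaction between windows.}
Call an incomplete point \emph{stray} if $|R-S|>L/2$, and let $\eta$ be the mass of stray points. Then $\Pi/2\geq\eta L^2/8=500N^4L\eta$.

A type $B$ point of window $i$ has $R^0=S^0$. If it is not stray, it satisfies $|R-R^0|\leq L/2+L/5$. Consider a point with observed $X$ whose slot is an anchor or lies in another window. Its value of $R^0$ differs from that of the type $B$ point by at least $L$, and it satisfies $|R-R^0|\leq L/5$. The two points are therefore ordered in $X$ as their slots are.

For a point with $p\in H_i$, let $\hat e$ be the mass of type $B$ points \emph{of window $i$} with smaller $X$, minus $m$. If $p$ is an anchor, let $\hat e=0$. Define $\hat f$ in the same way from $\pi(p)$, the type $A$ points, and $Y$. On $\Omega$, both $\hat e$ and $\hat f$ lie in $[-m,m]$. The preceding paragraph and its counterpart for $Y$ give $|e-\hat e|\leq\eta$ and $|f-\hat f|\leq\eta$.

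Since $|\delta+\hat e-\hat f|\leq2n$, we have $(\delta+e-f)^2\geq(\delta+\hat e-\hat f)^2-8n\eta$. The total error over $\Omega$ is at most $32N^2n\eta=416N^4L\eta\leq\Pi/2$. Thus (\ref{eq:start}) yields
\begin{equation}\label{eq:step1}
D(F)\geq D_0+2\int_\Omega\delta\hat e\,d\nu-2\int_\Omega\delta\hat f\,d\nu+\int_\Omega(\hat e-\hat f)^2\,d\nu+\frac\Pi2 .
\end{equation}

\emph{Step 2: Reducing each window to two numbers.}
Let $t_i=p_i+3/4$, which lies in the gap after the first slot of $H_i$. Let $U_i+m$ be the mass of type $B$ points of window $i$ with $X<t_i$. Let $V_i+m$ be the mass of type $A$ points of window $i$ with $Y<t_i$. Then $U_i,V_i\in[-m,m]$.

The function $\hat e$ is nondecreasing along $H_i$. It is at most $U_i$ on the first slot and at least $U_i$ on the others. Let $Z$ and $Z'$ be the integrals of $|\hat e-U_i|$ over the first and last slots. By monotonicity, $0\leq\hat e-U_i\leq Z'$ on every inner slot. Hence $\int_{H_i}|\hat e-U_i|\,d\nu\leq Z+NZ'$. By (\ref{eq:balance}) and (\ref{eq:ends}),
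\[
2\int_{H_i}\delta\hat e\,d\nu\geq-2\lambda U_i+2N^2L(Z+Z')\geq-2\lambda U_i+4m\int_{H_i}|\hat e-U_i|\,d\nu .
\]
Since $-\delta(p)=\delta(\pi(p))$, the same inequality holds for $-2\int\delta\hat f\,d\nu$ over the points with $\pi(p)\in H_i$, with $\hat f$ and $V_i$ in place of $\hat e$ and $U_i$.

The square function is $4m$-Lipschitz on $[-2m,2m]$. The surplus terms in these inequalities therefore cover the cost of replacing $\hat e$ by $U_i$ and $\hat f$ by $V_i$ in the quadratic term of (\ref{eq:step1}). After this replacement, edge $\{i,j\}$ contributes $(U_i-V_j)^2+(U_j-V_i)^2$ to that term, and the two anchors of window $i$ contribute $2U_i^2+2V_i^2$. We obtain
\begin{equation}\label{eq:step2}
D(F)\geq D_0+Q(U,V)+\frac\Pi2 .
\end{equation}

\emph{Step 3: The cost of making $U_i$ and $V_i$ both positive.}
Suppose that $U_i,V_i>0$. Since $B_i^1$ has mass $m$, some subset $B'$ of $B_i^2$ with mass $U_i$ has $X<t_i$. Similarly, some subset $A'$ of $A_i^2$ with mass $V_i$ has $Y<t_i$. The observed coordinates satisfy $X>t_i$ on $A'$ and $Y>t_i$ on $B'$. Thus $A'$ lies entirely to the right of $B'$ and entirely below it.

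Because $R$ is distributed as Lebesgue measure, its mean on $A'$ exceeds its mean on $B'$ by at least $(U_i+V_i)/2$. The reverse holds for $S$. Let $d_A$ and $d_B$ be the means of $R-S$ on $A'$ and $B'$. Then $d_A-d_B\geq U_i+V_i$, and the Cauchy--Schwarz inequality gives
\[
\int_{A'\cup B'}(R-S)^2\,d\nu\geq V_id_A^2+U_id_B^2\geq\frac{U_iV_i}{U_i+V_i}(d_A-d_B)^2\geq U_iV_i(U_i+V_i).
\]
Let $w_i=U_iV_i(U_i+V_i)/2$ if $U_i,V_i>0$, and let $w_i=0$ otherwise. Summing over the windows gives $\Pi/2\geq\sum_iw_i$.

\emph{Step 4: Rounding.}
On $[-m,m]^{2N}$, every partial derivative of the quadratic part of $Q$ has absolute value at most $4m(N-1)+4m=\lambda$. Hence every partial derivative of $Q$ lies in $[-3\lambda,-\lambda]$.

We round the windows one at a time. Suppose that $U_i\geq V_i$, the other case being symmetric, and replace $(U_i,V_i)$ by $(m,0)$. This increases $Q$ by at most
\[
-\lambda(m-U_i)+3\lambda\max\{V_i,0\}.
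\]
This quantity is nonpositive if $V_i\leq0$ or $U_i\leq m/4$. In the remaining case it is at most
\[
3\lambda V_i=12mNV_i\leq\frac{m^2V_i}{32}\leq\frac{U_i^2V_i}{2}\leq w_i,
\]
because $m\geq384N$. We thus reach a binary point $(U',V')$ with $Q(U',V')\leq Q(U,V)+\sum_iw_i$. The lemma follows from (\ref{eq:step2}), Step 3, and (\ref{eq:binary}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
The problem is in NP, since the two rankings of a completion serve as a certificate. The sample above has $n=52000N^6$ units, and both the sample and $D^*$ can be computed in polynomial time. By Lemmas \ref{lem:upper} and \ref{lem:lower}, the minimum of $D$ lies in
\begin{equation}\label{eq:interval}
\left[D^*+2m^2u^*,\ D^*+2m^2u^*+m^2/100\right].
\end{equation}
Hence, for any integer $k$, we have $u^*\leq k$ if and only if some completion has $D\leq D^*+(2k+1)m^2$. The statement for $\hat\rho^-$ follows by replacing $Y$ with $-Y$.
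\end{proof}

\section{Proofs of Theorems \ref{thm:inference} and \ref{thm:gap}}\label{app:inference}

We use three classical facts. First, if $T_n$ is a U-statistic of order $j$ whose kernel takes values in $[-1,1]$, then for $t>0$,
\begin{equation}\label{eq:hoeffding}
\Pr(T_n\leq ET_n-t)\leq\exp(-\lfloor n/j\rfloor t^2/2)
\end{equation}
\citep{Hoeffding_1963}. Second, in the absence of ties, $(n+1)\rho_n=(n-2)T_n+3\tau_n$, where $T_n$ is a U-statistic of order three with a $\pm1$-valued kernel and mean $\rho(F)$ \citep{Hoeffding_1948}. In particular, $|\rho_n-T_n|\leq6/(n+1)$. Third, the expected supremum deviation of an empirical measure over a fixed Vapnik--Chervonenkis class of sets is $O(n^{-1/2})$, uniformly in the distribution \citep[Theorems 2.6.7 and 2.14.1]{van_der_Vaart_Wellner_1996}.

\begin{proof}[Proof of Theorem \ref{thm:inference}]
By reflection, it suffices to treat the upper endpoint.

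(a) Fix a completion $F$ of $P$. The observed sample has the same distribution as the observed part of an independent sample from $F$, with types assigned according to the decomposition of $F$. The full sample is almost surely a completion of its observed part, so its coefficient $\theta_n$ is at most $\hat\theta^+$. The first two facts give
\[
\Pr\left(\hat\theta^++c_\theta<\theta(F)\right)\leq\alpha/2 .
\]
Letting $\theta(F)$ increase to $\theta^+$ gives the same bound with $\theta^+$ in place of $\theta(F)$. A union bound over the two endpoints proves (a).

(b) The last bound holds for every $\alpha\in(0,1)$. Integrating it gives $E\max\{\theta^+-\hat\theta^+,0\}=O(n^{-1/2})$ with an absolute constant.

For the other direction, let $\|G-G'\|$ be the largest difference between two measures over all products of two intervals. In each argument, the kernel of $\tau$ is a signed sum of four indicators of such sets. The kernel of $\rho/3$ is a signed sum of at most four such indicators in its first argument and at most two in each of the others. Replacing one argument at a time gives
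\begin{equation}\label{eq:lipschitz}
|\theta(G)-\theta(G')|\leq24\|G-G'\|
\end{equation}
for all distributions $G$ and $G'$. Let $\Delta_n$ be the sum of four sampling errors: the supremum error for $P_C$ over products of intervals, those for $P_A$ and $P_B$ over intervals, and $\bigl||\MM|/n-p_M\bigr|$. By the third fact, $E\Delta_n=O(n^{-1/2})$.

Take a completion of the sample that attains $\hat\theta^+$, and let $F_n$ be its empirical distribution. We may assume that the imputed values increase with the observed values within $\MA$ and within $\MB$. This follows from Lemma \ref{lem:sort} for $\tau$ and from the rearrangement inequality for $\rho$. Interpolate these values by strictly increasing functions $g$ and $h$, and use them to define $F_A$ and $F_B$ from $P_A$ and $P_B$. The inverse image of a product of intervals under $x\mapsto(x,g(x))$ or $y\mapsto(h(y),y)$ is an interval.

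To define $F_M$, spread the mass $1/n$ of each unit in $\MM$ uniformly over a small square around it. Choose the squares to have disjoint projections on both axes. This changes the mass of a product of intervals by at most $4/n$. Then rescale to total mass $p_M$. If $\MM$ is empty, take any measure of mass $p_M$ with continuous marginals.

The resulting $F$ is a completion of $P$, and $\|F-F_n\|\leq\Delta_n+4/n$. Since $\tau(F_n)=(1-n^{-1})\tau_n$ and $\rho(F_n)=(1-n^{-2})\rho_n$, inequality (\ref{eq:lipschitz}) gives
\[
\hat\theta^+\leq\theta(F_n)+\frac1n\leq\theta^++24\Delta_n+\frac{97}{n}.
\]
Hence $E\max\{\hat\theta^+-\theta^+,0\}=O(n^{-1/2})$, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Given a graph, construct $P^\circ$ as in Appendix \ref{app:rho}, and keep the meanings of $N$, $m$, and $n$ from there. By Lemmas \ref{lem:upper} and \ref{lem:lower} and (\ref{eq:DF}), the number $n^3(1-\rho^+)/6$ lies in the interval (\ref{eq:interval}). An approximation of $\rho^+$ with error at most $m^2/n^3$ gives this number with error at most $m^2/6$, and therefore determines $u^*$.

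Choose a sample size $n'$, polynomial in $N$, such that $c(n')^{-\gamma}\leq m^2/n^3$. The types and observed orderings of a sample of size $n'$ from $P^\circ$ are determined by $n'$ independent uniform slots and an independent uniform ordering of the $n'$ values of $\xi$. These can be generated from fair coin flips in polynomial time, up to total variation distance $1/20$. Running the estimator on them gives $u^*$ with probability at least $2/3-1/20>0.6$. Repeating and taking the majority answer solves the maximum cut problem in bounded-error randomized polynomial time. Hence $\mathrm{NP}\subseteq\mathrm{BPP}$. The statement for $\rho^-$ follows by reflection.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alvo and Cabilio(1995)]{Alvo_Cabilio_1995}
Alvo, M. and P. Cabilio (1995): ``Rank correlation methods for missing data,'' \emph{Canadian Journal of Statistics}, 23, 345--358.

\bibitem[Brandenburg et~al.(2013)]{Brandenburg_et_al_2013}
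Brandenburg, F. J., A. Glei{\ss}ner, and A. Hofmeier (2013): ``Comparing and aggregating partial orders with Kendall tau distances,'' \emph{Discrete Mathematics, Algorithms and Applications}, 5.

\bibitem[Chen et~al.(2022)]{Chen_et_al_2022}
Chen, L., R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva (2022): ``Maximum flow and minimum-cost flow in almost-linear time,'' in \emph{Proceedings of the 63rd IEEE Symposium on Foundations of Computer Science}, 612--623.

\bibitem[Diaconis and Graham(1977)]{Diaconis_Graham_1977}
Diaconis, P. and R. L. Graham (1977): ``Spearman's footrule as a measure of disarray,'' \emph{Journal of the Royal Statistical Society, Series B}, 39, 262--268.

\bibitem[Ferson et~al.(2002)]{Ferson_et_al_2002}
Ferson, S., L. Ginzburg, V. Kreinovich, L. Longpr\'e, and M. Aviles (2002): ``Computing variance for interval data is NP-hard,'' \emph{ACM SIGACT News}, 33, 108--118.

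\bibitem[Garey et~al.(1976)]{Garey_et_al_1976}
Garey, M. R., D. S. Johnson, and L. Stockmeyer (1976): ``Some simplified NP-complete graph problems,'' \emph{Theoretical Computer Science}, 1, 237--267.

\bibitem[Hoeffding(1948)]{Hoeffding_1948}
Hoeffding, W. (1948): ``A class of statistics with asymptotically normal distribution,'' \emph{Annals of Mathematical Statistics}, 19, 293--325.

\bibitem[Hoeffding(1963)]{Hoeffding_1963}
Hoeffding, W. (1963): ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

\bibitem[Horn(1972)]{Horn_1972}
Horn, W. A. (1972): ``Single-machine job sequencing with treelike precedence ordering and linear delay penalties,'' \emph{SIAM Journal on Applied Mathematics}, 23, 189--202.

\bibitem[Horowitz and Manski(2000)]{Horowitz_Manski_2000}
Horowitz, J. L. and C. F. Manski (2000): ``Nonparametric analysis of randomized experiments with missing covariate and outcome data,'' \emph{Journal of the American Statistical Association}, 95, 77--84.

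\bibitem[Horowitz et~al.(2003)]{Horowitz_et_al_2003}
Horowitz, J. L., C. F. Manski, M. Ponomareva, and J. Stoye (2003): ``Computation of bounds on population parameters when the data are incomplete,'' \emph{Reliable Computing}, 9, 419--440.

\bibitem[Ishikawa(2003)]{Ishikawa_2003}
Ishikawa, H. (2003): ``Exact optimization for Markov random fields with convex priors,'' \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 25, 1333--1336.

\bibitem[Manski(1989)]{Manski_1989}
Manski, C. F. (1989): ``Anatomy of the selection problem,'' \emph{Journal of Human Resources}, 24, 343--360.

\bibitem[Sakaguchi(2021)]{Sakaguchi_2021}
Sakaguchi, S. (2021): ``Partial identification and inference in duration models with endogenous censoring,'' arXiv:2107.00928.

\bibitem[van der Vaart and Wellner(1996)]{van_der_Vaart_Wellner_1996}
van der Vaart, A. W. and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}, Springer.

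\bibitem[Zeng et~al.(2025)]{Zeng_et_al_2025}
Zeng, Y., N. M. Adams, and D. A. Bodenham (2025): ``Exact bounds of Spearman's footrule in the presence of missing data with applications to independence testing,'' arXiv preprint.

\end{thebibliography}

\end{document}
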